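\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\baselineskip=15pt

\title[A nonorientable minimal surface of genus three]{A nonorientable minimal
surface of genus three with least total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be a complete nonorientable minimal surface of genus $n$ immersed in
${\mathbb R}^3$. Its total absolute curvature is at least $2\pi(n+2)$. Equality
holds for the M\"obius strip of Meeks ($n=1$) and for the Klein bottle of
L\'opez ($n=2$), and it has been an open problem whether equality can hold for
any $n\geq 3$. We show that it can: there is a complete nonorientable minimal
surface of genus three with one end and total curvature $-10\pi$.

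The surface is built from a quaternionic theta characteristic on a real curve
of genus two without real points. The proof does not use machine computation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $N$ be a complete minimal surface of finite total curvature immersed in
${\mathbb R}^3$. Then $N$ is conformally a compact surface with finitely many
points removed, and these points are called the ends \cite{Os}. A basic problem
is to find the least total absolute curvature that a nonplanar surface of given
genus can have.

If $N$ is orientable of genus $g$, the answer is $4\pi(g+1)$. This value is
attained by Enneper's surface for $g=0$, by the surfaces of Chen and
Gackstatter \cite{CG} for $g=1,2$, and by those of Sato \cite{Sa} and of Weber
and Wolf \cite{WW} for all $g$.

Now let $N$ be nonorientable of genus $n$, so that its compactification is the
connected sum of $n$ projective planes. It is well known that
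\begin{equation}\label{bound}
\int_N |K|\,dA\,\geq\, 2\pi(n+2)
\end{equation}
(see Lemma \ref{lem-bound}). Meeks found a M\"obius strip of total curvature
$-6\pi$ in 1981 \cite{Me}, and L\'opez found a Klein bottle of total curvature
$-8\pi$ in 1993 \cite{Lo1}. Both are unique \cite{Me}, \cite{Lo2}. L\'opez and
Mart\'{\i}n constructed one--ended examples of every genus \cite{LM1}, but for
$n\geq 3$ these do not attain the bound; their example of genus three has total
curvature $-14\pi$. Recent work on nonorientable surfaces of finite total
curvature treats approximation and interpolation \cite{AL} and the Morse index
\cite{TGM}.

The problem of finding a surface with $n\geq 3$ for which \eqref{bound} is an
equality goes back to L\'opez and Mart\'{\i}n; see \cite{LM2}, \cite{Ma} and the
open problems at the end of \cite{FS}. As far as we know, no such surface has
been found for any $n\geq 3$. We prove the following:

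\begin{theorem}\label{thm1}
There is a complete nonorientable minimal surface of genus three, immersed in
${\mathbb R}^3$ without branch points, which has one end and total curvature
$-10\pi$. It contains a straight line.

Consequently, the least total absolute curvature of a complete nonorientable
minimal surface of genus three in ${\mathbb R}^3$ is $10\pi$.
\end{theorem}

Theorem \ref{thm1} follows from Propositions \ref{prop-per}, \ref{prop-alg} and
\ref{prop-main}. We do not prove that the surface is unique, and we do not
decide whether \eqref{bound} is sharp for $n\geq 4$.

The orientable double cover of a closed nonorientable conformal surface is a
real algebraic curve without real points. In genus three this curve has genus
two, and it carries quaternionic theta characteristics \cite{At}. Using the
spinor representation of Kusner and Schmitt \cite{KS}, we write down a family of
Weierstrass data with three real parameters, no residues, and three real
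periods $I_1$, $I_2$, $I_3$. Two of these periods come from the same elliptic
curve. They become proportional on an explicit algebraic surface in the
parameter space, so only two equations in two unknowns remain.

The resulting parameter domain has a distinguished boundary point, which
corresponds to the M\"obius strip of Meeks with a handle of size zero. We show
that the locus $I_3=0$ leaves this point with $I_1<0$, and that it can return to
the boundary only with $I_1>0$. The general idea of growing a handle out of a
known surface of lower genus is taken from \cite{WW}.

\section{Real curves and nonorientable minimal surfaces}\label{sec2}

\subsection{Weierstrass data}\label{s2.1}

We recall some standard facts; see \cite{Os}, \cite{JM}, \cite{Me}. Let $X$ be a
compact connected Riemann surface of genus $n-1$, and let $\sigma$ be an
anti--holomorphic involution of $X$ without fixed points. Let
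$\Phi=(\Phi_1,\Phi_2,\Phi_3)$ be a nonzero triple of meromorphic $1$--forms on
$X$ such that
\begin{equation}\label{wei}
\Phi_1^2+\Phi_2^2+\Phi_3^2\,=\,0,\qquad \sigma^*\Phi\,=\,\overline{\Phi},
\qquad {\rm Re}\int_c\Phi\,=\,0
\end{equation}
for every loop $c$ that avoids the poles. Let $N$ be the surface $X/\sigma$ with
the images of the poles removed. Then $f={\rm Re}\int\Phi$ descends to a
complete branched minimal immersion
$$
f\,:\,N\,\longrightarrow\,{\mathbb R}^3 .
$$
Every complete nonorientable minimal surface of genus $n$ with finite total
curvature arises in this way.

A zero of $\Phi$ of order $m-1$ is a branch point of multiplicity $m$. A pole of
order $m+1$ is an end of multiplicity $m$. Let $d_1,\ldots,d_\ell$ be the
multiplicities of the ends of $N$, and let
$G:X\longrightarrow{\mathbb C}{\mathbb P}^1$ be the Gauss map. If there are no
branch points, the Jorge--Meeks formula says that
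\begin{equation}\label{jm}
\int_N K\,dA\,=\,-2\pi\deg G,\qquad
\deg G\,=\,n-2+\sum_{i=1}^\ell(d_i+1).
\end{equation}

\subsection{Monotonicity and the lower bound}

\begin{lemma}\label{lem-mono}
If $G$ is not constant, then the multiplicity of $f$ at every point of $N$ is
strictly less than $\sum_i d_i$.
\end{lemma}

\begin{proof}
Take $z\in N$. Let $\Theta(t)$ be the area of the part of $N$ mapped into the
ball of radius $t$ about $f(z)$, divided by $\pi t^2$. By the monotonicity
formula \cite[\S~17]{Si}, the function $\Theta$ is nondecreasing, and it is
constant only if the surface is a cone, in which case $G$ is constant. Its limit
at $0$ is at least the multiplicity at $z$. Its limit at $\infty$ is
$\sum_i d_i$ \cite{JM}.
\end{proof}

For completeness we include the usual proof of \eqref{bound}.

\begin{lemma}\label{lem-bound}
The inequality \eqref{bound} holds for every complete immersed nonorientable
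minimal surface of genus $n$.
\end{lemma}

\begin{proof}
We may assume that the total curvature is finite. Meeks proved that
$\deg G\equiv n \pmod 2$ \cite{Me}. So $\sum_i(d_i+1)$ is even by \eqref{jm}. It
is not equal to $2$, because $\sum_i d_i>1$ by Lemma \ref{lem-mono}. Hence
$\deg G\geq n+2$.
\end{proof}

\section{A family of curves of genus two}\label{sec3}

\subsection{The curves and the forms}\label{s3.1}

Take real numbers $a$, $b$, $k$ with $1\leq a<b$. Throughout the paper we write
$$
\alpha=1+a^2,\quad \beta=1+b^2,\quad \lambda=\beta/\alpha,\quad
s=a+b,\quad g=k+2a,\quad h=k+2b .
$$
Note that $\lambda>1$. Define the polynomials $A=u-a$, $B=u-b$ and
\begin{equation}\label{pq}
p(u)=u^3-hu^2+\lambda gu-\lambda,\qquad
q(u)=u^3-gu^2+\lambda^{-1}hu-\lambda^{-1}.
\end{equation}
They satisfy $u^3p(1/u)=-\lambda q(u)$.

The triple $(a,b,k)$ will be called \textit{admissible} if
\begin{equation}\label{fac}
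p(u)\,=\,(u-r)(u-\zeta)(u-\overline{\zeta})
\end{equation}
with $0<r<1$ and ${\rm Im}\,\zeta>0$. Set $R=1/r$. Comparing coefficients, we get
\begin{equation}\label{coef}
|\zeta|^2=\lambda R>1,\qquad h=r+2\,{\rm Re}\,\zeta,\qquad
g=R+\frac{2\,{\rm Re}\,\zeta}{|\zeta|^2}.
\end{equation}
In the rest of this section the triple is assumed to be admissible.

The six roots of $pq$ are distinct, so the equation
$$
w^2\,=\,p(u)/q(u)
$$
defines a compact Riemann surface $X$ of genus two. It has the commuting
involutions
$$
j(u,w)=(1/u,\,-\lambda/w),\qquad \tau(u,w)=(\overline{u},\overline{w}),
\qquad \sigma=j\circ\tau .
$$
The anti--holomorphic involution $\sigma$ has no fixed points, because
$w\longmapsto-\lambda/\overline{w}$ has none. Let $\infty_\pm$ be the two points
of $X$ with $u=\infty$ and $w=\pm1$.

Put $S=Aw+B$ and $S'=\lambda(1-au)-(1-bu)w$, and define
$$
\eta_1=S^2\,\frac{du}{w},\qquad
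\eta_2=\frac{S'^2}{\lambda u^4}\,\frac{du}{w},\qquad
\eta_3=\frac{SS'}{\sqrt{\lambda}\,u^2}\,\frac{du}{w},
$$
\begin{equation}\label{Phi}
\Phi\,=\,\big(\eta_1+\eta_2,\ i(\eta_1-\eta_2),\ 2i\eta_3\big).
\end{equation}
We have $\eta_1\eta_2=\eta_3^2$. Also
$$
S\circ j=-\frac{S'}{uw},\qquad S'\circ j=\frac{\lambda S}{uw},\qquad
j^*\frac{du}{w}=\frac{w\,du}{\lambda u^2},
$$
and hence
\begin{equation}\label{sym}
\sigma^*\eta_1=\overline{\eta}_2,\qquad \sigma^*\eta_3=-\overline{\eta}_3,
\qquad \tau^*\eta_i=\overline{\eta}_i .
\end{equation}
So $\Phi$ satisfies the first two conditions in \eqref{wei}.

\begin{remark}
{\rm The divisor of $du/w$ is twice a divisor of degree one, which defines a
theta characteristic on $X$. The involution $\sigma$ lifts to it with square
$-1$, so it is a quaternionic line bundle. Formula \eqref{Phi} is the spinor
representation \cite{KS} for the section $S\sqrt{du/w}$ and its image under the
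lift.}
\end{remark}

Consider also the forms
$$
\theta_1=\Big(A^2w+\frac{B^2}{w}\Big)du,\qquad
\theta_3=\Big(A(1-bu)w-\frac{\lambda B(1-au)}{w}\Big)\frac{du}{u^2}.
$$
Since $\lambda\alpha=\beta$, we have
$\lambda A(1-au)-B(1-bu)=(b-\lambda a)(u^2+1)$. Therefore,
\begin{equation}\label{exact}
\eta_1=\theta_1+2AB\,du,\qquad
\sqrt{\lambda}\,\eta_3=-\theta_3+(b-\lambda a)\,d(u-u^{-1}).
\end{equation}
In both formulas the last term is exact.

\begin{lemma}\label{lem-poles}
The triple $\Phi$ has poles of order four at $\infty_+$ and $\sigma(\infty_+)$,
and it has no other poles. Any zero of $\Phi$ has order at least two. All
residues of $\Phi$, $\theta_1$ and $\theta_3$ vanish.
\end{lemma}

\begin{proof}
The forms $w\,du$ and $du/w$ are holomorphic for $u\neq\infty$, so the same
holds for $\eta_1$. Near $\infty_\pm$ we have
$w=\pm\big(1+(a-b)/u+O(u^{-2})\big)$, and so
\begin{equation}\label{match}
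Aw\,=\,\pm B+O(u^{-1}).
\end{equation}
Thus $\eta_1$ is holomorphic at $\infty_-$ and has a pole of order four at
$\infty_+$. The first statement now follows from \eqref{sym} and
$\eta_3^2=\eta_1\eta_2$.

All zeros and poles of $du/w$ are double. Hence all zeros of $\eta_1$ and
$\eta_2$ have even order, which gives the second statement.

The forms $\theta_1$ and $\theta_3$ have poles only over $u=0$ and $u=\infty$.
By \eqref{exact}, their residues vanish at $\infty_-$ and $\sigma(\infty_-)$.
Both forms change sign under $w\longmapsto-w$, so their residues vanish at
$\infty_+$ and $\sigma(\infty_+)$ as well. By \eqref{exact} and \eqref{sym}, the
same holds for $\Phi$.
\end{proof}

\subsection{The periods}\label{s3.2}

For real $u$, write $|w|=|p(u)/q(u)|^{1/2}$. Define
\begin{align}
I_1&=\int_{{\mathbb R}\setminus[r,R]}\frac{(A|w|-B)^2}{|w|}\,du
-2\int_r^R AB\,du,\label{I1}\\
I_2&=\int_r^R\Big(A^2|w|-\frac{B^2}{|w|}\Big)du
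=\int_r^R\Big(A^2-\frac{(1-bu)^2}{\lambda u^4}\Big)|w|\,du,\label{I2}\\
I_3&=\int_r^R\frac{A(1-bu)}{u^2}\,|w|\,du
=\lambda\int_r^R\frac{B(1-au)}{u^2|w|}\,du .\label{I3}
\end{align}
The first integral converges by \eqref{match}. The second equalities in
\eqref{I2} and \eqref{I3} come from the substitution $u\longmapsto1/u$, which
changes $|w|$ into $\lambda/|w|$.

\begin{proposition}\label{prop-per}
If $I_1=I_2=I_3=0$ for an admissible triple, then $\Phi$ defines a complete
nonorientable minimal immersion of genus three with one end and total curvature
$-10\pi$. Its image contains a straight line.
\end{proposition}

\begin{proof}
Let $\Omega$ be the upper half plane with the segment
$[1/\overline{\zeta},\,\zeta]$ removed. On $\Omega$ take the branch of $w$ that
tends to $1$ at infinity. Its boundary values are $|w|$ on
${\mathbb R}\setminus[r,R]$ and $-i|w|$ on $(r,R)$.

Take a positively oriented simple loop in $\Omega$ around the segment, symmetric
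under $u\longmapsto1/\overline{u}$. Let $\gamma$ be its lift to $X$ by the chosen
branch. The other lift is homologous to $-\gamma$. The map
$u\longmapsto1/\overline{u}$ reverses the orientation of the loop and has fixed
points on it. As $\sigma$ has no fixed points, it exchanges the two lifts. Hence
$\sigma_*\gamma=\gamma$ in homology, and the same holds for $\tau_*\gamma$. These
two classes are independent, because the loops surround two of three disjoint
cuts joining the branch points in pairs. So they span the two--dimensional space
$H_1(X,\,{\mathbb R})^\sigma$.

For any loop $c$, we have $2\,{\rm Re}\int_c\Phi=\int_{c+\sigma_*c}\Phi$. In view
of Lemma \ref{lem-poles}, \eqref{sym} and \eqref{exact}, the last condition in
\eqref{wei} therefore holds if $\int_\gamma\theta_1=\int_\gamma\theta_3=0$.

The form $\theta_1-2AB\,du=(Aw-B)^2du/w$ is $O(u^{-2})du$ at infinity. Moving
$\gamma$ to the real axis gives
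\begin{equation}\label{per1}
\int_\gamma\theta_1\,=\,I_1-iI_2 .
\end{equation}
Next, $\int_\gamma\theta_3$ is purely imaginary by \eqref{sym} and
\eqref{exact}. Move $\gamma$ to the real axis, avoiding $0$ and $\infty$ by half
circles. Near these two points $\theta_3$ has a meromorphic primitive that is
real on the real axis. So only the interval $(r,R)$ contributes to the imaginary
part, and
\begin{equation}\label{per3}
\int_\gamma\theta_3\,=\,-2iI_3 .
\end{equation}
Thus \eqref{wei} holds when $I_1=I_2=I_3=0$.

By Lemma \ref{lem-poles}, the resulting surface has one end, of multiplicity
three, and any branch point would have multiplicity at least three. The Gauss
map is not constant, since $\eta_2/\eta_1$ has a zero at $\infty_+$ and a pole
at $\sigma(\infty_+)$. Hence there are no branch points, by Lemma
\ref{lem-mono}. Now \eqref{jm} gives $\deg G=5$.

Finally, $\tau^*\Phi=(\overline{\Phi}_1,-\overline{\Phi}_2,-\overline{\Phi}_3)$.
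So each arc of fixed points of $\tau$ between the two poles is mapped onto a
line parallel to the first coordinate axis.
\end{proof}

Formulas \eqref{per1} and \eqref{per3} hold for all admissible triples. They show
that $I_1$, $I_2$ and $I_3$ are smooth functions of the triple.

\subsection{A relation between two of the periods}\label{s3.3}

Define
\begin{align}
F&=(1+ab)\Big(k^2+\frac{sk}{2}+ab-\frac{3s}{2}\Big)-(b-a)^2k,\label{F}\\
J&=s(k-1)+2(ab-1),\qquad M=s(\alpha+\beta)-2\alpha\beta .\label{JM}
\end{align}

\begin{proposition}\label{prop-alg}
If $F=0$ and $I_3=0$ for an admissible triple, then $I_2=0$.
\end{proposition}

\begin{proof}
We have $pq=u^6+c_1u^5+c_2u^4+c_3u^3+c_2u^2+c_1u+1$, where
$$
c_1=-2(k+s),\quad c_2=gh+\lambda g+\lambda^{-1}h,\quad
c_3=-\lambda(1+g^2)-\lambda^{-1}(1+h^2).
$$
For $l\in{\mathbb Z}$, set
$$
m_l\,=\,\int_r^R\frac{u^l\,du}{\sqrt{-pq}} .
$$
The substitution $u\longmapsto1/u$ shows that $m_l=m_{1-l}$. Integrating the
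derivatives of $\sqrt{-pq}$ and $u^{-1}\sqrt{-pq}$ over $[r,R]$, we get
\begin{align}
6m_5+5c_1m_4+4c_2m_3+3c_3m_2+(2c_2+c_1)m_1&=0,\label{R0}\\
4m_4+(3c_1-2)m_3+(2c_2-c_1)m_2+c_3m_1&=0.\label{R1}
\end{align}
Put
\begin{equation}\label{mt}
\widetilde m\,=\,m_3-(k+s)m_2+(k+s-1)m_1 .
\end{equation}

On $(r,R)$ we have $|w|=p/\sqrt{-pq}$ and $1/|w|=-q/\sqrt{-pq}$. Expanding
$A(1-bu)p/u^2$ in powers of $u$ gives
\begin{equation}\label{I3m}
\frac{\alpha}{b-a}\,I_3\,=\,(ab-1)\,\widetilde m+(a-1)(b-1)J\,m_1 .
\end{equation}
Similarly $I_2=\sum_{l=0}^5 e_lm_l$, where the $e_l$ are the coefficients of
$A^2p+B^2q$:
\begin{align*}
e_5&=2,\qquad e_4=-2(k+2s),\\
e_3&=\lambda g+\lambda^{-1}h+2ah+2bg+a^2+b^2,\\
e_2&=-\lambda(1+2ag)-\lambda^{-1}(1+2bh)-a^2h-b^2g,\\
e_1&=\lambda a(2+ag)+\lambda^{-1}b(2+bh),\qquad
e_0=-\lambda a^2-\lambda^{-1}b^2 .
\end{align*}
Subtract from $3I_2$ the left side of \eqref{R0} and $k-s/2$ times the left side
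of \eqref{R1}. The result is
\begin{equation}\label{I2m}
3I_2\,=\,C_1\,\widetilde m+C_2J\,m_1,
\end{equation}
where
\begin{align*}
C_1&=2(k^2+k+1)+J-\lambda g-\lambda^{-1}h,\\
C_2&=\frac{(b-a)^2}{\alpha\beta}\Big(sk^2+\Big(2ab-2+2s-\frac{s^2}{2}\Big)k
+s\Big(\frac{s}{2}-ab-2\Big)\Big).
\end{align*}
Comparing the coefficients of $k^2$, $k$ and $1$, one checks that
$$
(ab-1)C_2-(a-1)(b-1)C_1\,=\,\frac{MF}{\alpha\beta}.
$$
So if $F=0$, then \eqref{I3m} and \eqref{I2m} give
$$
3(ab-1)(b-a)\,I_2\,=\,\alpha C_1I_3 .
$$
Since $ab>1$ and $b>a$, the proposition follows.
\end{proof}

\section{The parameter domain and its boundary}\label{sec4}

\subsection{The domain}\label{s4.1}

Let
$$
\Delta\,=\,\{(a,b)\in{\mathbb R}^2\,\mid\,1\leq a\leq2,\ a\leq b\leq6\}.
$$
For $(a,b)\in\Delta$, let $F(t)$ be the quadratic polynomial obtained by putting
$k=t$ in \eqref{F}. We have $F(0)<0$, except at $(2,6)$, where
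$F(t)=13t^2+36t$. So the two roots are real and distinct. From now on
$k=k(a,b)\geq0$ denotes the larger root, which is a smooth function on $\Delta$.
For $t>0$, the number $F(t)$ has the same sign as $t-k$.

Let $U$ be the set of all $(a,b)\in\Delta$ such that $a<b$ and $p$ has a nonreal
root. It is open in $\Delta$. Its closure will be denoted by $\overline U$.

\begin{lemma}\label{lem-dom}
Every point of $U$ gives an admissible triple. At every point of $\overline U$
we have $a<2$ and $a<b$. Moreover, \eqref{fac} holds on $\overline U$ with
$$
0<r<1,\qquad |\zeta|>1,\qquad {\rm Re}\,\zeta>0,\qquad {\rm Im}\,\zeta\geq0,
$$
and $\zeta$ is real exactly on $\overline U\setminus U$.
\end{lemma}

\begin{proof}
Take $(a,b)\in\Delta$ with $a<b$. We have $J=s(k-k_0)$, where
$k_0=1-2(ab-1)/s<1$. If $k_0<0$, then $J>0$. If $k_0\geq0$, then
$$
F(k_0)\,=\,(1+ab)(k_0^2+1-s)-(b-a)^2k_0\,<\,0,
$$
so again $J>0$. Since $\alpha p(1)=(b-a)J$, we get
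\begin{equation}\label{sign}
p(0)\,<\,0\,<\,p(1).
\end{equation}
Hence the points of $U$ give admissible triples. In particular,
\begin{equation}\label{pos}
p(u)>0\ \text{ for all }\ u\geq1,\ \text{ if }\ (a,b)\in U .
\end{equation}

From \eqref{pq} we have the identity
$$
\lambda(\lambda-u)q(u)+(\lambda u-1)p(u)\,=\,\frac{(b-a)M}{\alpha^2}\,u(u^2-1).
$$
On $U$ we have $q(r)<0$. Putting $u=r$, we conclude that $M>0$ on $U$. Now
$M=b(b-2)(b-6)-6b+2<0$ when $a=2$. So $\overline U$ does not meet the side $a=2$.

Put $x=a-1$ and $y=b-1$, so that $0\leq x\leq y$. Then
$$
-M\,=\,4xy+3x^2y+3xy^2+2x^2y^2-x^3-y^3 .
$$
This is positive for $x=y>0$. So $\overline U$ can meet the side $a=b$ only at
$(1,1)$. The formula also shows that $x<y^2/4$ on $U$.

Suppose that a point of $U$ has $y\leq1/4$. Then $x<y/16$ and $1+ab<3$, so
$$
F(1)\,=\,(1+ab)xy-(y-x)^2\,<\,0 .
$$
Thus $k>1$. Take $u=1+2y$, and note that $2\lambda\leq\beta<2u$. The coefficient
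of $k$ in $p(u)$ is $u(\lambda-u)<0$. Replacing $k$ by $1$, we get
$$
\alpha p(u)\,<\,-2y^2(1-3y)+2xu(\beta-2u-xu)\,<\,0 .
$$
This contradicts \eqref{pos}. Therefore $(1,1)\notin\overline U$, and $a<b$ on
$\overline U$.

The factorization \eqref{fac} passes to limits. The remaining statements follow
from \eqref{sign}, \eqref{coef} and $h>2$.
\end{proof}

So the boundary of $U$ in the plane consists of points of $U$ with $a=1$, points
of $U$ with $b=6$, and points at which $\zeta$ is real. We examine these in turn.

\subsection{The two straight sides}\label{s4.2}

\begin{lemma}\label{lem-a}
At every point of $U$ with $a=1$ we have $I_3<0$.
\end{lemma}

\begin{proof}
By \eqref{I3m}, it suffices to show that $\widetilde m<0$. Put $v=u+u^{-1}$.
Using $m_l=(m_l+m_{1-l})/2$ in \eqref{mt}, we get
$$
\widetilde m\,=\,\int_r^R(v-2)(v+1-k-s)\,\frac{(u+1)\,du}{2\sqrt{-pq}} .
$$
On $[r,R]$ we have $2\leq v\leq R+r$. So it is enough to prove that
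$k+s-1>R+r$.

We have $h-g=2(b-1)$ and $g+h=2(k+s)$. Eliminating ${\rm Re}\,\zeta$ from
\eqref{coef} gives
$$
2(k+s)\,=\,R+r+\big(2(b-1)+R-r\big)\frac{\lambda R+1}{\lambda R-1}.
$$
Since $\lambda=(1+b^2)/2$, this simplifies to
$$
2(k+s-1-R-r)\,=\,\frac{(b-1)^2(bR-1)}{\lambda R-1}\,>\,0 .
$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem-b}
At every point of $U$ with $b=6$ we have $I_1>0$.
\end{lemma}

\begin{proof}
By \eqref{I1}, it suffices to show that $\int_r^RAB\,du<0$. All decimal
fractions below are exact.

Suppose first that $a\geq1.6$. Then $F(1)=29a^2-13a-41>0$, so $k<1$. As
$\alpha\leq5$, we get
$$
\alpha p(6)=-216\alpha+37(12a-1)+6k(37-6\alpha)<-252a^2+444a-67<0 .
$$
This contradicts \eqref{pos}. Hence $1\leq a<1.6$.

Write $a=1.5+t$, where $-0.5\leq t<0.1$. Then
$$
F(3.8-2a)\,=\,-(2.3+1.96\,t)-t^2(23.6-20t)\,<\,0,
$$
so $g>3.8$. Using $h\leq g+10$ and $\alpha<3.6$, we obtain
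$$
\alpha p(0.3)=37(0.3g-1)-0.09\,\alpha(h-0.3)>10.776\,g-40.1428>0 .
$$
Therefore $r<0.3$. On the other hand, $F(3)=(1+6a)(9+6a)-3(6-a)^2>0$, so $k<3$.
By \eqref{coef} we have $R<g<6.2$. Consequently $V:=R+r$ lies between $3.6$
and $7$.

The mean value of $AB$ on $[r,R]$ is
$$
\frac{V^2-1}{3}-3V+a\Big(6-\frac V2\Big)\,<\,\frac{V^2-1}{3}-3.8\,V+9.6 .
$$
The right side is convex in $V$. It equals $-7/75$ at $V=3.6$ and $-1$ at $V=7$.
So the mean value is negative.
\end{proof}

\subsection{Degenerate curves}\label{s4.3}

\begin{lemma}\label{lem-real}
Suppose that a sequence of zeros of $I_3$ in $U$ converges to a point of
$\overline U\setminus U$. Then $\zeta=R$ at the limit point.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-alg}, we also have $I_2=0$ along the sequence. At the
limit point $\zeta$ is real and $\zeta>1$. Put $u_0=1/\zeta$, and assume that
$\zeta\neq R$. We will show that
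\begin{equation}\label{two}
A(u_0)(1-bu_0)=0\qquad\text{and}\qquad \lambda u_0^4A(u_0)^2=(1-bu_0)^2 .
\end{equation}
These equations force $A(u_0)=0$, which is impossible because $u_0<1\leq a$.

First let $\zeta<R$, so that $u_0\in(r,R)$. Along the sequence, the total mass
of the measure $|w|\,du$ on $(r,R)$ tends to infinity, while its mass outside
any neighborhood of $u_0$ stays bounded. Divide the equations $I_3=0$ and
$I_2=0$ by the total mass and pass to the limit. By \eqref{I2} and \eqref{I3},
this gives \eqref{two}.

Now let $\zeta>R$. The integrals $I_2$ and $I_3$ then converge to their values
at the limit point, so these values are zero. At the limit point,
$$
w\,=\,\frac{u-\zeta}{u-u_0}\sqrt{\frac{u-r}{u-R}}
$$
is meromorphic on ${\mathbb C}{\mathbb P}^1\setminus[r,R]$. We take the branch
with $w(\infty)=1$; it satisfies $w(1/u)=\lambda/w(u)$. The integrals of
$\theta_1$ and $\theta_3$ around $[r,R]$ are multiples of $I_2$ and $I_3$, so they
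vanish. Their residues at $0$ and $\infty$ vanish by Lemma \ref{lem-poles} and
continuity. Hence, for each of the two forms, the residues at $u_0$ and $\zeta$
add up to zero. If $c\neq0$ is the residue of $w\,du$ at $u_0$, these two sums
are
$$
c\Big(A(u_0)^2-\frac{(1-bu_0)^2}{\lambda u_0^4}\Big)\qquad\text{and}\qquad
\frac{2cA(u_0)(1-bu_0)}{u_0^2}.
$$
So \eqref{two} holds in this case too.
\end{proof}

\begin{lemma}\label{lem-cusp}
There is exactly one point $z_0\in\overline U$ at which $\zeta=R$. It lies in the
interior of $\Delta$, and at $z_0$ we have
\begin{equation}\label{cusp}
R>b,\qquad 2(1+ab)=(1+R)(a+br).
\end{equation}
The function $\delta=\zeta-R$ maps the intersection of $U$ with a suitable
neighborhood of $z_0$ diffeomorphically onto a half disc
$\{|\delta|<\epsilon_0,\ {\rm Im}\,\delta>0\}$. On this half disc, $a$, $b$ and
$r$ differ from their values at $z_0$ by $O(|\delta|)$.
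\end{lemma}

\begin{proof}
For the moment regard $k$ as an independent variable. The equation
$p=(u-r)(u-R)^2$, with $R=1/r>1$, means that
$$
\lambda=R,\qquad g=R+2r,\qquad h=r+2R .
$$
Then $2(b-a)=R-r$. Put $t=\sqrt R-\sqrt r>0$. The equation $\beta=R\alpha$
becomes $(2a-1-r)^2=t^2$. Since $a\geq1$, we must have
\begin{equation}\label{curve}
a=\frac{1+r+t}{2},\qquad b=\frac{1+R+t}{2},\qquad k=t^2-t+1 .
\end{equation}
Conversely, these values give $p=(u-r)(u-R)^2$. Along the curve \eqref{curve},
$$
s=2+t+\frac{t^2}{2},\qquad (b-a)^2=\frac{t^2(t^2+4)}{4},\qquad
1+ab=\frac{(t+2)(t^2+4)}{4},
$$
and therefore
$$
F\,=\,\frac{t(t^2+4)}{16}\,(5t^4+6t^2+12t-24).
$$
This polynomial has exactly one positive root. The root is simple and lies in
$(1,\,1.1)$. For it, \eqref{curve} gives $1<a<2$ and $a<b<4$. Let $z_0$ be this
point of $\Delta$. The relations \eqref{cusp} follow from
$$
2(R-b)=(R-1)(1-\sqrt r),\qquad 2(a+br)=(1+r)(t+2),
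$$
and $(1+R)(1+r)=t^2+4$.

The differentials of $g$ and $h$ both vanish only on multiples of
$\partial_a+\partial_b-2\partial_k$. The derivative of $\log\lambda$ in this
direction is $-2(b-a)(ab-1)/(\alpha\beta)\neq0$. So the coefficients of $p$ are
local coordinates on $(a,b,k)$--space near the point in question. Since $r$ is a
simple root there, we can write
$$
p\,=\,(u-r)\big((u-r^{-1}-\xi)^2+\omega\big),
$$
and $(r,\xi,\omega)$ are local coordinates as well. The axis $\xi=\omega=0$ is
the curve \eqref{curve}, on which $F$ has a simple zero. Hence $(\xi,\omega)$ are
local coordinates on the surface $F=0$, that is, on $\Delta$ near $z_0$. In these
coordinates $U$ is given by $\omega>0$, and $\delta=\xi+i\sqrt\omega$. The
remaining statements follow.
\end{proof}

\begin{remark}
{\rm At $z_0$ the curve $X$ degenerates to the rational curve
$w^2=(u-R)/(u-r)$, and \eqref{Phi} becomes the Weierstrass data of the M\"obius
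strip of Meeks. The number $\delta$ records the size and shape of a small handle
attached on the straight line of that strip. We will not use this description.}
\end{remark}

\subsection{The periods near $z_0$}\label{s4.4}

For $0\leq\vartheta\leq\pi$, define
$$
H(\vartheta)\,=\,\int_0^\infty\Big(\frac{t}{|t+e^{i\vartheta}|}-1\Big)
\frac{dt}{\sqrt t}.
$$
For $t\geq2$ the integrand is $O(t^{-3/2})$, uniformly in $\vartheta$. The
function $H$ is finite, continuous and strictly increasing on $[0,\pi)$, and it
tends to $H(\pi)=+\infty$ as $\vartheta\to\pi$. Clearly $H(\pi/2)<0$. So $H$ has
exactly one zero $\vartheta_0$, and
\begin{equation}\label{H}
\pi/2<\vartheta_0<\pi,\qquad H(\pi-\vartheta_0)<0 .
\end{equation}

\begin{lemma}\label{lem-asy}
There are positive constants $\kappa_1$ and $\kappa_3$ with the following
property. Take a sequence in $U$ converging to $z_0$, write
$\delta=\epsilon e^{i\vartheta}$, and assume that $\vartheta$ converges to
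$\vartheta_\infty\in[0,\pi]$. Then
$$
\epsilon^{-1/2}I_3\,\longrightarrow\,-\kappa_3H(\vartheta_\infty).
$$
If $0<\vartheta_\infty<\pi$, then also
$$
\epsilon^{-1/2}I_1\,\longrightarrow\,\kappa_1H(\pi-\vartheta_\infty).
$$
\end{lemma}

\begin{proof}
Let $w_0=\sqrt{(u-R)/(u-r)}$ on the upper half plane, with $w_0(\infty)=1$. We
compare $w$ with $w_0$.

An elementary integration gives
$$
\int_r^R\frac{B(1-au)}{u^2|w_0|}\,du\,=\,
\pi(1-r)\Big(1+ab-\frac{(1+R)(a+br)}{2}\Big).
$$
This is $O(\epsilon)$ by Lemma \ref{lem-cusp}. Hence
\begin{equation}\label{as3}
I_3\,=\,\lambda\int_r^R\frac{B(1-au)}{u^2}
\Big(\frac1{|w|}-\frac1{|w_0|}\Big)du+O(\epsilon).
\end{equation}

Fix a large number $L$. By \eqref{per1}, $I_1$ is the real part of the integral
of $\theta_1$ over the boundary of the upper half disc of radius $L$. The same
integral with $w_0$ in place of $w$ is zero, by Cauchy's theorem. On the half
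circle we have $w/w_0=1+O(\epsilon)$, and on $(r,R)$ both $w$ and $w_0$ are
purely imaginary. Hence
\begin{equation}\label{as1}
I_1=\int_{[-L,r]\cup[R,L]}\Big(A^2\big(|w|-|w_0|\big)
+B^2\Big(\frac1{|w|}-\frac1{|w_0|}\Big)\Big)du+O(\epsilon).
\end{equation}

For real $u$ we have $|w|=|w_0|\,\chi/\chi'$, where
$$
\chi=\frac{|u-\zeta|}{|u-R|},\qquad \chi'=\frac{|u-\zeta^{-1}|}{|u-r|}.
$$
Consider first the parts of the integrals with $u\geq1$. There
$\chi'=1+O(\epsilon)$ uniformly, and $|\chi-1|\leq\epsilon/|u-R|$. So
$|w|-|w_0|=O(\epsilon|u-R|^{-1/2})$, and this term contributes $O(\epsilon)$.
Next,
$$
\frac1{|w|}-\frac1{|w_0|}\,=\,\frac{\chi'}{|w_0|}\Big(\frac1\chi-1\Big)
+\frac{\chi'-1}{|w_0|},
$$
and the last term also contributes $O(\epsilon)$. What is left has the form
$$
\int\varphi(u)\Big(\frac{|u-R|}{|u-\zeta|}-1\Big)\frac{du}{\sqrt{|u-R|}},
$$
where $\varphi$ converges uniformly to a continuous function along the sequence.
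The integral is over $[1,R]$ in \eqref{as3}, and over $[R,L]$ in \eqref{as1}. The
limits of $\varphi(R)$ in the two cases are the values at $z_0$ of
$$
-\kappa_3:=\lambda r^2(R-b)(1-aR)\sqrt{R-r}\qquad\text{and}\qquad
(R-b)^2\sqrt{R-r}.
$$
By \eqref{cusp}, the first is negative and the second is positive.

Substitute $u=R-\epsilon t$ in the first case and $u=R+\epsilon t$ in the
second. The integral becomes
$$
\sqrt\epsilon\int\varphi(R\mp\epsilon t)
\Big(\frac{t}{|t\pm e^{i\vartheta}|}-1\Big)\frac{dt}{\sqrt t},
$$
taken over intervals that exhaust $(0,\infty)$. After division by
$\sqrt\epsilon$, dominated convergence gives the limit
$-\kappa_3H(\vartheta_\infty)$ in the first case, if $\vartheta_\infty<\pi$. In
the second case it gives $(R-b)^2\sqrt{R-r}\,H(\pi-\vartheta_\infty)$, if
$\vartheta_\infty>0$. If $\vartheta_\infty=\pi$ in the first case, the part with
$t\geq2$ stays bounded, while the part with $t\leq2$ tends to $-\infty$ by
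Fatou's lemma.

For $u\leq1$ the same argument applies with the roles of $|w|$ and $1/|w|$
exchanged. So $1/|w|-1/|w_0|$ contributes $O(\epsilon)$, which finishes the proof
for $I_3$. We have $\zeta^{-1}=r-r^2\delta+O(\epsilon^2)$. Substituting
$u=r-|\zeta^{-1}-r|\,t$, we find that
$$
\epsilon^{-1/2}\int_{-L}^rA^2\big(|w|-|w_0|\big)du\,\longrightarrow\,
r(a-r)^2\sqrt{R-r}\,H(\pi-\vartheta_\infty).
$$
Thus the statement on $I_1$ holds with $\kappa_1$ equal to the value at $z_0$ of
$\big((R-b)^2+r(a-r)^2\big)\sqrt{R-r}$.
\end{proof}

\section{Solution of the period problem}\label{sec5}

\begin{proposition}\label{prop-main}
The functions $I_1$ and $I_3$ have a common zero in $U$.
\end{proposition}

\begin{proof}
In the half disc of Lemma \ref{lem-cusp}, consider the open arc
$$
C\,=\,\{\delta=\epsilon e^{i\vartheta}\,\mid\,0<\vartheta<\pi\}.
$$
For all sufficiently small $\epsilon$, the following two statements hold:
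\begin{enumerate}
\item $I_1<0$ at every zero of $I_3$ on $C$;
\item there is a $c>0$ such that, on $C$, we have $I_3\geq c$ for
$\vartheta\leq\pi/2$, and $I_3\leq-c$ for $\vartheta\geq(\vartheta_0+\pi)/2$.
\end{enumerate}
Indeed, along any sequence of zeros of $I_3$ tending to $z_0$, Lemma
\ref{lem-asy} forces $\vartheta\to\vartheta_0$. Then $\epsilon^{-1/2}I_1$ tends
to $\kappa_1H(\pi-\vartheta_0)$, which is negative by \eqref{H}. This gives (1).
Statement (2) follows from the same lemma, because $H\leq H(\pi/2)<0$ on the
first range of $\vartheta$, and $H\geq H((\vartheta_0+\pi)/2)>0$ on the second.

Fix such an $\epsilon$, and let $D$ be the half disc $|\delta|<\epsilon$. Define
$$
W\,=\,\{(a,b)\in U\setminus D\,\mid\,a>1,\ b<6\},
$$
$$
Z\,=\,\{(a,b)\in U\setminus D\,\mid\,I_3=0,\ I_1\leq0\}.
$$
Then $W$ is a smooth surface with boundary $C$. By Lemmas \ref{lem-real} and
\ref{lem-cusp}, the set $Z$ has no limit point in $\overline U\setminus U$, so it
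is compact. By Lemmas \ref{lem-a} and \ref{lem-b}, it is contained in $W$.

Suppose that the proposition is false. Then $I_1<0$ on $Z$. Choose a compact
neighborhood $Z'$ of $Z$ in $W$ on which $I_1<0$. Every zero of $I_3$ in $Z'$
lies in $Z$, and by (1) so does every zero of $I_3$ on $C$. In view of (2), we
may decrease $c$ so that $|I_3|\geq c$ both on the frontier of $Z'$ in $W$ and on
$C\setminus Z'$.

By Sard's theorem, there is a $t\in(0,c)$ that is a regular value of $I_3$ and of
$I_3\vert_C$. Then $Z'\cap I_3^{-1}(t)$ is a compact one--dimensional manifold
with boundary $C\cap I_3^{-1}(t)$. This boundary must have an even number of
points. But by (2), the function $I_3-t$ has opposite signs near the two ends of
$C$, so the number of points is odd. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take a point of $U$ as in Proposition \ref{prop-main}. The corresponding triple
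is admissible by Lemma \ref{lem-dom}, and it satisfies $F=0$ by the choice of
$k$. Hence $I_2=0$ by Proposition \ref{prop-alg}. Now Proposition \ref{prop-per}
gives the required surface. The last statement of the theorem follows from Lemma
\ref{lem-bound}.
\end{proof}

\end{document}
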